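\documentclass[pra,onecolumn,notitlepage,amsfonts,amssymb,amsmath]{revtex4-1}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Comp}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Exact transfer of interacting excitations in static quantum networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any number of interacting excitations can be transferred perfectly
by a finite, time-independent Hamiltonian that contains only single-particle
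terms and density-density interactions. The resource is one additional
excitation, which moves on auxiliary sites. With its help, any state of any
connected network can be taken exactly to any other state with the same particle
numbers, including states in which all the excitations are focused onto one site.
On a suitable network, every number-conserving permutation of the many-body basis
states of $M$ nodes, and indeed every number-conserving unitary, can be realized
with no error.
\end{abstract}

\maketitle

\section{Introduction}

The problem of perfect state transfer (PST) asks for a network with fixed
couplings that carries a quantum state from one place to another with unit
fidelity \cite{Kay}. Many solutions are known for a single excitation, and for
several excitations that behave as free particles \cite{free,KS}. Brougham,
Nikolopoulos and Jex \cite{BNJ} included interactions by prescribing a
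permutation $\sP$ of the many-body basis states and solving $e^{-iH\tau}=\sP$
for $H$. The solutions are matrices on the many-body space, and in general they
do not describe particles that hop and interact in pairs. The examples in
\cite{BNJ} with finite interactions were found numerically for five sites, or
rest on effective Hamiltonians. Later work gave exact solutions for particular
tasks, such as certain two-boson gates \cite{UF} and the preparation of
two-excitation Dicke states \cite{Dutta}. The general constructions known to us
are of two kinds. Static networks of interacting walkers are universal, but only
up to an error \cite{CGW,walkers}, and the same is true of control by a finite
quantum clock \cite{WSO}. Constructions without such an error use an
infinite-dimensional clock \cite{MSK}, or write conditional gate operations
directly into the Hamiltonian \cite{Feynman,Kay}. Obstructions to reaching a
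given state with static couplings have recently been studied in \cite{AMRS}.

In this work we obtain exact and general solutions within the class of finite
Hubbard-type Hamiltonians considered in \cite{BNJ}, at the price of auxiliary
sites and one additional excitation. We first show that in an arbitrary
connected network, whose couplings and interactions are left untouched, any state
can be transferred perfectly to any other with the same particle numbers
(Theorem~\ref{thm:state}). We then construct a network on which a unitary
transformation of the states of $M$ nodes can be realized if and only if it
conserves these numbers (Theorem~\ref{thm:unitary}). Both results hold for bosons
and fermions and for any number of excitations. For bosons, the second one uses
complex hopping amplitudes. We close with an explicit interacting mirror, of any
length, that needs no additional excitation.

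\section{General formalism}
\label{sec:GF}

We consider bosons or fermions, with finitely many internal states $\sigma$, on a
finite network with Hamiltonian
\be
\label{ham}
A_0=\sum_{i,\sigma}\varepsilon_{i,\sigma}n_{i,\sigma}
+\frac12\sum_{i,k,\sigma,\sigma'}U_{i,k}^{(\sigma,\sigma')}n_{i,\sigma}
\big(n_{k,\sigma'}-\delta_{ik}\delta_{\sigma\sigma'}\big)
+\sum_{i<k}\sum_\sigma\big(J_{i,k}a^\dag_{i,\sigma}a_{k,\sigma}+{\rm h.c.}\big).
\ee
The numbers $N_\sigma=\sum_i n_{i,\sigma}$ are conserved. A choice $\lambda$ of
their values defines a sector $\cS_\lambda$, with a basis of occupation-number
states $\ket{s}$. We work in a finite sum of sectors
$\cS=\bigoplus_\lambda\cS_\lambda$.

We add a set of auxiliary sites, with no hopping between them and the network,
and place one excitation on them. This excitation will be called the
\emph{controller}. Each auxiliary site has a \emph{type} $t$. On a site of type
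$0$ the controller does not interact with the network, $V_0=0$. On a site of any
other type it produces a potential $V_t=u\,n_{i,\sigma}$ for a single pair
$(i,\sigma)$, where $u$ is any prescribed nonzero real number. Let $\cC_t$ be the
span of the sites of type $t$, let $\Pi_t$ be the projector onto it, and put
$\cC=\bigoplus_t\cC_t$. The total Hamiltonian on $\cS\otimes\cC$ is
\be
\label{total}
H=\sum_t A_t\otimes\Pi_t+1\otimes h,\qquad A_t=A_0+V_t ,
\ee
where the Hermitian matrix $h$ contains the energies and hopping amplitudes of
the auxiliary sites. Thus $H$ is again of the form (\ref{ham}), for the enlarged
network. A change of basis within $\cC_t$ alters only $h$, so any orthonormal
vectors of $\cC_t$ may be regarded as sites.

The controller must be able to influence the whole network. We single out some
\emph{basic} types $t=0,1,\dots,p$, with $p\geq1$. Let $\cA$ be the smallest
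algebra of operators on $\cS$ that contains $1,V_1,\dots,V_p$ and is closed under
commutation with $A_0$. We require that
\be
\label{control}
\cA=\bigoplus_\lambda{\rm End}(\cS_\lambda).
\ee

Static evolution preserves the energy distribution of a state, so we start from
states that cannot be distinguished by their energy. A \emph{seed} is a
Hamiltonian of the form (\ref{total}), with spectral projectors $Q_E$, together
with orthonormal product states
\[
\psi_{\lambda\alpha}=\varphi_{\lambda\alpha}\otimes c_{\lambda\alpha}
\in\cS_\lambda\otimes\cC_0,\qquad \alpha=1,\dots,k_\lambda ,
\]
that have the following two properties.
\begin{itemize}
\item[(i)] $\bra{\psi_{\lambda\alpha}}Q_E\ket{\psi_{\lambda\beta}}
=p_{\lambda E}\,\delta_{\alpha\beta}$ for all $\lambda$ and $E$.
\item[(ii)] Choose any basic type $t$ and, in each sector, any energy $E_\lambda$
with $p_{\lambda E_\lambda}>0$. Then the vectors
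$(\bra{s}\otimes\Pi_t)Q_{E_\lambda}\psi_{\lambda\alpha}\in\cC_t$, taken over all
$\lambda$, $\alpha$ and basis states $s$ of $\cS_\lambda$, are linearly
independent.
\end{itemize}
A seed need not transfer anything. The central fact is that it can be converted
into a Hamiltonian that performs any desired transformation of its states.

\begin{theorem}
\label{thm:main}
Suppose that Eq.~(\ref{control}) holds and that a seed is given. Then there are a
finite set of auxiliary sites with fixed types, an isometry $c\mapsto\tilde c$
from the span of the $c_{\lambda\alpha}$ into its type-$0$ subspace, and a time
$\tau_0$, with the following property. For every $\tau\geq\tau_0$ and all unitary
$k_\lambda\times k_\lambda$ matrices $\sP_\lambda$, there is an $h$ such that
\be
\label{goal}
e^{-iH\tau}\,\varphi_{\lambda\alpha}\otimes\tilde c_{\lambda\alpha}
=\sum_\beta(\sP_\lambda)_{\beta\alpha}\,
\varphi_{\lambda\beta}\otimes\tilde c_{\lambda\beta}.
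\ee
The norm of $h$ is bounded independently of $\tau$ and of the $\sP_\lambda$.
\end{theorem}

The proof is given in the appendix, and its idea is as follows. Moving each
eigenvalue by at most $\pi/\tau$ gives it any desired phase at time $\tau$. Such
rounding is familiar from single-excitation chains \cite{KS,Kay}. For several
excitations it destroys the form (\ref{total}). We therefore enlarge the
controller until there is a class of corrections that is wide enough to do the
rounding, and that can be absorbed exactly into $h$.

Property (ii) can always be arranged, by the following lemma, which is also
proved in the appendix. Only Eq.~(\ref{control}) and property (i) depend on the
task at hand.

\begin{lemma}
If Eq.~(\ref{control}) holds, there are a Hamiltonian (\ref{total}) with only
basic types and a unit vector $\omega\in\cC_0$ with the following property. For
any basic type $t$ and any eigenvalues $E_\lambda$ of $H$ on
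$\cS_\lambda\otimes\cC$, the vectors
$(\bra{s}\otimes\Pi_t)Q_{E_\lambda}(\ket{s'}\otimes\omega)$, taken over all
$\lambda$ and all basis states $s,s'$ of $\cS_\lambda$, are linearly independent.
\end{lemma}

Finally, $h$ can be chosen real whenever $A_0$ and the states in
Eq.~(\ref{goal}) are real and the $\sP_\lambda$ are symmetric. Indeed, complex
conjugation of Eq.~(\ref{goal}) shows that $\bar h$ realizes
$\sP_\lambda^T=\sP_\lambda$. On a doubled set of sites, the real symmetric matrix
${\rm Re}\,h\otimes1+{\rm Im}\,h\otimes i\sigma_y$ acts as $h$ and $\bar h$ on
the two eigenspaces of $\sigma_y$. It therefore realizes the same transformation.

\section{Examples}

\subsection{Transfer and focusing in a given network}

We first take the network as given, with arbitrary energies and interactions.

\begin{theorem}
\label{thm:state}
Let $A_0$ be any Hamiltonian (\ref{ham}) whose nonzero couplings $J_{i,k}$ form a
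connected graph, and let $\varphi,\varphi'$ be unit vectors in the same sector.
There is a finite set of auxiliary sites, including two sites $c,c'$ of type $0$,
such that for every sufficiently large $\tau$ some $h$ gives
\[
e^{-iH\tau}\,\ket{\varphi}\ket{c}=\ket{\varphi'}\ket{c'} .
\]
If $A_0$, $\varphi$ and $\varphi'$ are real, then $h$ can be chosen real.
\end{theorem}

\begin{proof}
Let $\cS$ be the given sector, and take all the potentials $u\,n_{i,\sigma}$ as
basic. Then $\cA$ contains every projector $\ket{s}\bra{s}$. For $s\neq s'$ it
also contains
\[
\ket{s}\bra{s}\,\big[A_0,\ket{s'}\bra{s'}\big]=(A_0)_{ss'}\ket{s}\bra{s'} .
\]
Any two basis states are connected by a sequence of hops, so
Eq.~(\ref{control}) holds.

Take $H$ and $\omega$ from the lemma, and let $p_E$ and $p'_E$ be the energy
distributions of $\varphi\otimes\omega$ and $\varphi'\otimes\omega$. Give the
auxiliary sites an extra label $E$, running over the eigenvalues of $H$, and add
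$\sum_EE\ket{E}\bra{E}$ to $h$. Now take two uncoupled copies of these sites. In
the first and second copy, respectively, put
\[
\psi_1=\varphi\otimes\omega\otimes\sum_E\sqrt{p'_E}\,\ket{E},\qquad
\psi_2=\varphi'\otimes\omega\otimes\sum_E\sqrt{p_E}\,\ket{E}.
\]
Both energy distributions equal the convolution of $p$ and $p'$, and the cross
terms vanish. This is property (i). The part of $\psi_1$ with total energy $E+E'$
and label $E'$ is a nonzero multiple of $Q_E(\varphi\otimes\omega)$, and likewise
for $\psi_2$. Hence the lemma gives (ii). We now apply Theorem~\ref{thm:main} to
the symmetric matrix that exchanges $\psi_1$ and $\psi_2$.
\end{proof}

The proof also covers hard-core constraints, with $\cS$ spanned by the
configurations that are accessible by hopping. For a nearest-neighbor chain with
one internal state, the controller needs to touch only the first site. To see
this, suppose that $n_1,\dots,n_i\in\cA$. The single and double commutators of
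$n_1+\dots+n_i$ with $A_0$ show that $a_i^\dag a_{i+1}$ and its adjoint lie in
$\cA$. Their commutator is $n_i-n_{i+1}$, so $n_{i+1}\in\cA$.

Consider, for instance, the triple quantum dot discussed in \cite{BNJ}, with
spin-independent parameters and nearest-neighbor couplings. A singlet on dot $2$
is to be split between dots $1$ and $3$. The energy variance is
$2(|J_{1,2}|^2+|J_{2,3}|^2)$ in the initial state and
$|J_{1,2}|^2+|J_{2,3}|^2$ in the final one. The variance is conserved (see
\cite{AMRS} for this test in general), so the three dots alone cannot perform the
task exactly for any choice of parameters.

With a controller they can, for all nonzero $J_{1,2}$ and $J_{2,3}$. The spatial
wave function of the singlet evolves like that of two spinless bosons, so we
apply Theorem~\ref{thm:state} to the latter and couple the controller to the
total densities $\sum_\sigma n_{i,\sigma}$. In the same way, in any connected
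network that is insensitive to $\sigma$, one can focus $N$ bosons from any $N$
sites onto a single site, while preserving an unknown symmetric internal state.

\subsection{Arbitrary transformations of $M$ nodes}

In a given network, Theorem~\ref{thm:state} cannot be extended to an arbitrary
unitary $\sP$ on a whole sector. Conservation of the mean energy would make
$\sP^\dag A_0\sP-A_0$ a multiple of the identity, and taking the trace shows that
$\sP$ would commute with $A_0$. We therefore let the $M$ nodes that carry the
information be part of a larger network, whose other sites are empty at the
beginning and at the end. Let $\mathbb{H}_{\leq N}$ be the space of states with
at most $N$ excitations, all of them on these nodes.

\begin{theorem}
\label{thm:unitary}
For all $M$, $N$ and $k$, there are a finite network containing the $M$ nodes, a
finite set of auxiliary sites including sites $c_1,\dots,c_k$ of type $0$, and a
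time $\tau_0$, with the following property. Let $\sP$ be any unitary on
$\mathbb{H}_{\leq N}\otimes{\rm span}\{c_1,\dots,c_k\}$ that commutes with every
$N_\sigma$, and let $\tau\geq\tau_0$. Then for some $h$,
\[
e^{-iH\tau}\psi=\sP\psi\qquad
\text{for all }\psi\in\mathbb{H}_{\leq N}\otimes{\rm span}\{c_1,\dots,c_k\}.
\]
\end{theorem}

\begin{proof}
By Schur's lemma, averaging over conjugation by $U(M)$ sends every operator on
the space of $n$ identical particles in $M$ modes to a multiple of the identity.
By Carath\'eodory's theorem, this average can be replaced, for all $n\leq N$ at
once, by a finite one over unitaries $v_0,\dots,v_{r-1}$ with weights $w_j>0$.
(This is a weighted unitary design \cite{design}.) We may assume that $r\geq2$
and, after multiplying on the left by $v_0^{-1}$, that $v_0=1$.

Let $\Gamma$ be the graph formed by a ring with vertices $0,\dots,3r-1$, a hub
joined to all of them, and a path of any length attached to the hub. On
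$\Comp^\Gamma\otimes\Comp^M$ take the single-particle Hamiltonian
$b={\rm Adj}(\Gamma)\otimes1$, and let $A_0$ be its second quantization. The
sites of the network are the vectors $\ket{x}\otimes F_x\ket{i}$, where $F_x=1$
on the hub and the path, and
\[
F_{3j}=F_{3j+2}=v_j,\qquad F_{3j+1}=v_jF .
\]
Here $F$ is a real orthogonal matrix with no zero entries. The couplings between
adjacent vertices $x$ and $y$ are thus the entries of $F_x^\dag F_y$. The nodes
are the $M$ sites at the far end of the path. We take $\cS$ to be the sum of the
sectors that occur in $\mathbb{H}_{\leq N}$. The basic potentials are those on
the sites of the vertices $0,1,2$.

To check Eq.~(\ref{control}) we use a propagation argument of the kind introduced
in \cite{BG}. Fix $\sigma$, and let $\mathfrak{g}$ be the set of matrices $m$
with $\sum m_{ik}a^\dag_{i,\sigma}a_{k,\sigma}\in\cA$. This is a complex Lie
algebra, closed under commutation with $b$. It contains the projectors $\pi_i$
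onto the sites of the vertices $0,1,2$. For two such sites it contains
$[\pi_i,[b,\pi_k]]=b_{ik}\ket{i}\bra{k}+b_{ki}\ket{k}\bra{i}$, and one more
commutator with $\pi_i$ separates the two terms. These sites form a connected
graph, so $\mathfrak{g}$ contains all matrices on their span.

Now suppose that $\mathfrak{g}$ contains all matrices on a subspace $\Omega$,
with projector $\pi$. For $y,y'\in\Omega$, commutators with $\pi$ isolate the two
off-diagonal blocks of $[b,\ket{y}\bra{y'}]$. Hence $\mathfrak{g}$ contains
$(1-\pi)b\ket{y}\bra{y'}$ and $\ket{y}\bra{y'}b(1-\pi)$, and therefore all
matrices on $\Omega+b\Omega$. Starting from the vertices $0,1,2$, this process
reaches the hub, the rest of the ring, and then the path. So $\cA$ contains every
$a^\dag_{i,\sigma}a_{k,\sigma}$. These operators act irreducibly on each sector
and distinguish different sectors, which proves Eq.~(\ref{control}).

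It remains to find a seed. Let $Z_j$ be the rotation of the ring by $3j$ steps,
tensored with $v_j$. It commutes with $b$, acts as $v_j$ on the nodes, and maps
the sites of the vertices $0,1,2$ to sites. For ${\bf j}=(j_\sigma)$, let
$Z_{\bf j}$ apply $Z_{j_\sigma}$ to each excitation in state $\sigma$. Take $H$
and $\omega$ from the lemma. Each $Z_{\bf j}HZ_{\bf j}^\dag$ is again of the form
(\ref{total}), with the same sites of type $0$. Form the direct sum of these
controllers, and put
\[
c=\bigoplus_{\bf j}\sqrt{w_{\bf j}}\;\omega,\qquad
w_{\bf j}=\prod_\sigma w_{j_\sigma}.
\]
For states $\varphi,\varphi'$ of the nodes, the spectral projector of the direct
sum has the matrix element
\[
\sum_{\bf j}w_{\bf j}\,
\bra{\varphi}Z_{\bf j}\,\bra{\omega}Q_E\ket{\omega}\,Z_{\bf j}^\dag\ket{\varphi'}
\]
between $\varphi\otimes c$ and $\varphi'\otimes c$. By the choice of the $v_j$,
this is a fixed multiple of $\langle\varphi|\varphi'\rangle$ in each sector.
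Finally, take $k$ uncoupled copies, with vectors $c_1,\dots,c_k$. The products of
the basis states of $\mathbb{H}_{\leq N}$ with these vectors satisfy (i).
Property (ii) follows from the lemma by projecting onto the summand
${\bf j}={\bf 0}$ of each copy. Theorem~\ref{thm:main} completes the proof.
\end{proof}

For $k=1$ the controller returns to its initial site, and the nodes undergo the
permutation, or unitary, prescribed in \cite{BNJ}. Conservation of the $N_\sigma$
is necessary for any Hamiltonian (\ref{total}), so the theorem identifies all the
realizable transformations. Only $h$ depends on $\sP$. For $k>1$ the controller
itself carries information. In particular, if each qubit is encoded in the
position of one excitation on two sites, then any $n$-qubit gate is realized
exactly by one static evolution of just $n$ excitations.

For fermions the $v_j$ can be taken to be the signed permutation matrices, which
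act irreducibly on the states with a given particle number. Then $A_0$ is real.
For any number-conserving unitary $\sP$ on $\mathbb{H}_{\leq N}$, the unitary
$\sP\otimes\ket{c_2}\bra{c_1}+\sP^T\otimes\ket{c_1}\bra{c_2}$ is symmetric, so
$\sP$ can be performed with real couplings throughout.

\subsection{A mirror without a controller}

Special permutations may admit much simpler solutions. Mirror inversion with
distance-dependent couplings was treated numerically in \cite{BNJ} for two
excitations on five sites, and in \cite{NDS} for one excitation. It has a
solution in closed form for all $M$ and $N$. Let $x_1<\dots<x_M$ be the zeros of
the Hermite polynomial of degree $M$, and let $P_{ik}$ exchange the contents of
sites $i$ and $k$. The chain
\be
\label{PF}
H_{\rm PF}=\sum_{i<k}\frac{1-P_{ik}}{(x_i-x_k)^2}
\ee
and its equidistant spectrum are due to Polychronakos and Frahm \cite{PF}. For
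hard-core bosons with one internal state it has the form (\ref{ham}), with
$J_{i,k}=-(x_i-x_k)^{-2}$, $U_{i,k}=2J_{i,k}$ and
$\varepsilon_i=-\sum_{k\neq i}J_{i,k}$. We observe that $e^{-i\pi H_{\rm PF}}$ is
exactly the reversal $i\mapsto M+1-i$, with no additional phases.

It suffices to check this in the regular representation of the permutation group,
that is, on functions of the $M!$ rearrangements $y$ of $(x_1,\dots,x_M)$. There
$H_{\rm PF}=\sum_{a<b}(y_a-y_b)^{-2}(1-s_{ab})$, where $s_{ab}$ exchanges $y_a$
and $y_b$, and the reversal is $y\mapsto-y$. Every such function is the
restriction of a polynomial. Dunkl's operator \cite{Dunkl}
\[
\Lambda=\sum_{a<b}\left[\frac{\partial_a-\partial_b}{y_a-y_b}
-\frac{1-s_{ab}}{(y_a-y_b)^2}\right]
\]
maps polynomials to polynomials and lowers the degree by two, as one sees by
expanding in powers of $y_a-y_b$. The Hermite equation gives
$\sum_{b\neq a}(y_a-y_b)^{-1}=y_a$ at every rearrangement. On restricted
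polynomials, $H_{\rm PF}$ therefore acts as
$\hat d-\Lambda=e^{-\Lambda/2}\,\hat d\,e^{\Lambda/2}$, where
$\hat d=\sum_ay_a\partial_a$ is the degree. Since $e^{-i\pi\hat d}$ is the map
$y\mapsto-y$, which commutes with $\Lambda$, the claim follows.

\section{Conclusions}

We have shown that the permutations considered in \cite{BNJ} can be generated
exactly by finite Hamiltonians with only hopping and density-density
interactions, provided that they conserve the particle numbers and that auxiliary
sites and one additional excitation are allowed. No off-resonant states are
neglected, and the controller starts and ends on single sites, unentangled with
the network. Apart from the stated realness conditions, the proofs of
Theorem~\ref{thm:main} and of the lemma use nothing about the $A_t$ except
Eq.~(\ref{control}). They therefore apply to other finite quantum systems too.

These are existence results. The auxiliary networks are very large and in general
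densely connected, and we have no useful bound on $\tau_0$. Some growth is
unavoidable, since $L$ auxiliary sites offer $L^2+1$ real parameters, including
$\tau$, while the unitaries on a sector of dimension $d$ need $d^2$. Our
construction is far from this bound. It remains open whether transformations with
short circuits admit exact networks of polynomial size, and whether complex
couplings can be avoided for bosons in Theorem~\ref{thm:unitary}.

\appendix
\section{Details of the method}

Subsections \ref{a:rec}--\ref{a:spec} prove Theorem~\ref{thm:main}, and
subsection \ref{a:lem} proves the lemma.

\subsection{Reconstruction of $h$}
\label{a:rec}

Let $K=\bigoplus_\lambda K_\lambda$ be a Hermitian operator on a
finite-dimensional space $W=\bigoplus_\lambda W_\lambda$, and put
$\cX=\bigoplus_\lambda\cS_\lambda\otimes W_\lambda$. A linear map $T$ that takes
each $W_\lambda$ into $\cS_\lambda\otimes\cC$ is equivalent to a family of maps
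\[
X_t:\cX\to\cC_t,\qquad X_t(\ket{s}\otimes w)=(\bra{s}\otimes\Pi_t)\,Tw .
\]
On $\cX$ define the Hermitian operators $G_t=X_t^\dag X_t$ and $L_t=K-A_t^T$. Put
$X=\sum_tX_t$ and $Y=\sum_tX_tL_t$. The relation $HT=TK$ is then equivalent to
$hX=Y$.

This equation has a Hermitian solution if and only if $X^\dag Y$ is Hermitian and
$\ker X\subseteq\ker Y$. In that case, with $X^+$ the pseudoinverse, one solution
is
\be
\label{hsol}
h=YX^++(YX^+)^\dag-(X^+)^\dag X^\dag YX^+ .
\ee
In terms of the $G_t$, the two conditions read
\begin{subequations}
\label{gram}
\begin{align}
&\sum_t[L_t,G_t]=0,\label{gramA}\\
&G_tL_t\xi=0\ \text{ for all }t,\quad\text{whenever }G_t\xi=0\ \text{ for all }t.
\label{gramB}
\end{align}
\end{subequations}
Conversely, any positive semidefinite operators $G_t$ that obey
Eqs.~(\ref{gram}) yield a Hamiltonian (\ref{total}) and a map $T$ with $HT=TK$.
We take each $\cC_t$ to be a copy of $\cX$, and $X_t=G_t^{1/2}$.

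\subsection{Enlargement of the seed}
\label{a:enl}

Introduce a variable $z_{\lambda E}$ for each pair with $p_{\lambda E}>0$. The
variables with a given $\lambda$ form a \emph{group}. We give polynomials the
Fock inner product, in which $\partial_{\lambda E}$ is the adjoint of
$z_{\lambda E}$, and we put
$\cD=\sum_{\lambda,E}E\,z_{\lambda E}\partial_{\lambda E}$. For an integer $q$,
to be fixed later, let $\cR$ be the space of polynomials that are homogeneous of
degree $q$ in every group. Let $\cR_\lambda$ be defined in the same way, but with
degree $q+1$ in group $\lambda$.

Replace the controller of the seed by $\cC\otimes\cR$, with Hamiltonian $h+\cD$
and with types inherited from $\cC$. By property (i), the vectors
$\Psi_{\lambda E\alpha}=Q_E\psi_{\lambda\alpha}/\sqrt{p_{\lambda E}}$ are
orthonormal. Put $W_\lambda=\Comp^{k_\lambda}\otimes\cR_\lambda$, $K=\cD$, and
\[
T(\ket{\alpha}\otimes f)=\frac{1}{\sqrt{q+1}}\sum_E
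\Psi_{\lambda E\alpha}\otimes\partial_{\lambda E}f,\qquad f\in\cR_\lambda .
\]
Euler's identity shows that $T$ is an isometry, and
$(E+\cD)\partial_{\lambda E}=\partial_{\lambda E}\cD$ gives $HT=TK$. Hence
Eqs.~(\ref{gram}) hold. With
$\ell_\lambda=\sum_E\sqrt{p_{\lambda E}}\,z_{\lambda E}$, the unit vectors
$\chi=\prod_\lambda(\ell_\lambda^q/\sqrt{q!})$ and
$f_\lambda=\ell_\lambda\chi/\sqrt{q+1}$ satisfy
\be
\label{init}
T(\ket{\alpha}\otimes f_\lambda)=\psi_{\lambda\alpha}\otimes\chi .
\ee

Define $x_{t\lambda E}(\ket{s}\otimes\ket{\alpha})
=(\bra{s}\otimes\Pi_t)\Psi_{\lambda E\alpha}$ on
$\cS_\lambda\otimes\Comp^{k_\lambda}$, and let it vanish on the other sectors.
Regarding the elements of $\cX$ as vectors of polynomials, we have
\[
\sqrt{q+1}\,X_t=\sum_{\lambda,E}x_{t\lambda E}\,\partial_{\lambda E},\qquad
\sqrt{q+1}\,X_t^\dag=M_t(z):=\sum_{\lambda,E}z_{\lambda E}\,x_{t\lambda E}^\dag .
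\]
Call $z$ a \emph{coordinate point} if exactly one variable in each group is
nonzero. Property (ii) says that, for basic $t$, the matrix $M_t(z)$ has full row
rank at every coordinate point. Up to rescaling of the groups there are finitely
many such points. A generic constant matrix $B_t$ therefore makes $M_t(z)B_t$
square and invertible at all of them. Put
\[
g(z)=\prod_{t=0}^p\det[M_t(z)B_t].
\]
This polynomial is homogeneous in each group, is independent of $q$, and does not
vanish at any coordinate point. Let
$\cX^{(j)}=\bigoplus_\lambda\cS_\lambda\otimes W_\lambda^{(j)}$ consist of the
vectors whose components are all divisible by $g^j$. We need three facts.
\begin{itemize}
\item[(a)] For basic $t$, the range of $G_t$ contains $\cX^{(1)}$. Indeed, for
$\xi\in\cX^{(1)}$, Cramer's rule shows that $v=B_t(M_tB_t)^{-1}\xi$ is a
polynomial vector of degree $q$ in each group. It satisfies $M_tv=\xi$, and $G_t$
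has the same range as $X_t^\dag$.
\item[(b)] The operators $K$, $L_t$ and $G=\sum_tG_t$ map $\cX^{(j)}$ into
$\cX^{(j-1)}$, since they are first-order differential operators with polynomial
coefficients.
\item[(c)] The vectors $\ket{s}\otimes\ket{\alpha}\otimes f_\lambda$ are
orthogonal to $\cX^{(1)}$. Indeed, the inner product with $f_\lambda$ is
proportional to evaluation at $z_{\lambda E}=\sqrt{p_{\lambda E}}$. At this point
$M_1=0$, because $\Pi_1c_{\lambda\alpha}=0$, and so $g=0$.
\end{itemize}

\subsection{Corrections that can be absorbed into $h$}
\label{a:cor}

We say that an operator is \emph{supported} in a subspace if its range and the
range of its adjoint lie in that subspace. We claim that there is an integer
$\nu$, independent of $q$, with the following property. If
$\delta K=\bigoplus_\lambda\delta K_\lambda$ is Hermitian, sufficiently small,
and supported in $\bigoplus_\lambda W_\lambda^{(\nu)}$, then there are a
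Hamiltonian $H'$ of the form (\ref{total}) and a map $T'$ such that
\be
\label{claim}
H'T'=T'(K+\delta K),\qquad
T'(\ket{\alpha}\otimes f_\lambda)
=\varphi_{\lambda\alpha}\otimes\tilde c_{\lambda\alpha}.
\ee

Put $K'=K+\delta K$ and $L'_t=L_t+\delta K$. We look for
$G'_t=G_t+\delta G_t$, with $\delta G_t=0$ unless $t$ is basic. Condition
(\ref{gramA}) becomes the linear equation
\be
\label{linear}
\sum_{t=0}^p[L'_t,\delta G_t]=\Xi,\qquad \Xi=[G,\delta K].
\ee
Let $\mathcal{V}_{\lambda\mu}$ be the space of matrices from $\cS_\mu$ to
$\cS_\lambda$, restricted to traceless ones if $\lambda=\mu$. Since $T$ is an
isometry, the partial trace over $\cS_\lambda$ of the diagonal block
$G_{\lambda\lambda}$ is the identity. The partial trace of $\Xi_{\lambda\lambda}$
therefore vanishes, and every block $\Xi_{\lambda\mu}$ lies in
$\mathcal{V}_{\lambda\mu}\otimes{\rm Hom}(W_\mu,W_\lambda)$. On this space
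$[L'_t,\cdot]=\kappa-\gamma_t$, where $\gamma_t=[A_t^T,\cdot]$ acts on the first
factor and $\kappa=[K',\cdot]$ acts on the second.

For every complex number $x$, the ranges of $x-\gamma_0,\dots,x-\gamma_p$
together span $\mathcal{V}_{\lambda\mu}$. To see this, let $O$ be orthogonal to
all of them in the Hilbert--Schmidt inner product. Then
$[A_t,O^T]=-\bar x\,O^T$ for all basic $t$, so $O^T$ commutes with
$V_1,\dots,V_p$. By the Jacobi identity, the algebra of operators that commute
with $O^T$ is closed under commutation with $A_0$, and hence contains $\cA$. By
Eq.~(\ref{control}), $O$ is a linear combination of the projectors onto the
sectors. The only such element of $\mathcal{V}_{\lambda\mu}$ is zero.

A polynomial matrix in one variable that has full row rank at every complex point
has a polynomial right inverse, as its Smith normal form shows. For each
$\lambda,\mu$ there are thus polynomials $\beta_t(x)$, whose coefficients are
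linear maps on $\mathcal{V}_{\lambda\mu}$, such that
\[
\sum_{t=0}^p(x-\gamma_t)\beta_t(x)=1 .
\]
Let $m$ bound their degrees. It depends only on the $A_t$, and we set $\nu=m+3$.
Since $\kappa$ commutes with all the coefficients,
$\delta G_t=\beta_t(\kappa)\Xi$ solves Eq.~(\ref{linear}) block by block. As
$\Xi$ is anti-Hermitian, the Hermitian parts of these operators also solve it,
and we use those. They tend to zero with $\delta K$.

By (b), $\Xi$ is supported in $\cX^{(\nu-1)}$. Each application of $\kappa$
lowers the index by at most one, while maps on $\mathcal{V}_{\lambda\mu}$ preserve
it. So $\delta G_t$ is supported in $\cX^{(2)}$. By (a), for small $\delta K$
each $G'_t$ is positive semidefinite and has the same kernel as $G_t$.

Now let $\xi$ lie in all these kernels. By (a) it is orthogonal to $\cX^{(1)}$.
Hence $\delta K\xi=0$, and by (b) $L_t\xi$ is orthogonal to $\cX^{(2)}$. It
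follows that $G'_tL'_t\xi=G_tL_t\xi=0$, which is condition (\ref{gramB}).
Subsection \ref{a:rec} now gives $H'$ and $T'$ with $H'T'=T'K'$. The number and
types of the auxiliary sites do not depend on $\delta K$. The rank of
$\sum_tG'_t$ is constant, so the solution (\ref{hsol}) remains bounded for small
$\delta K$.

By (c), the $\delta G_t$ annihilate the vectors
$\ket{s}\otimes\ket{\alpha}\otimes f_\lambda$. Their images under $X'_t$
therefore have the same inner products as their images under $X_t$. By
Eq.~(\ref{init}), the latter are
$\delta_{t0}\langle s|\varphi_{\lambda\alpha}\rangle\,
c_{\lambda\alpha}\otimes\chi$. This gives the second relation in
Eq.~(\ref{claim}), for some isometry $c\mapsto\tilde c$ into the type-$0$
subspace. A change of basis in that subspace makes the isometry independent of
$\delta K$.

\subsection{Adjustment of the spectrum}
\label{a:spec}

Fix $\lambda$, and let $\Theta$ be the orthogonal projector onto the multiples of
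$g^\nu$ in $\cR_\lambda$. We show that, for all sufficiently large $q$, an
operator $O$ on $\cR_\lambda$ satisfies
\be
\label{ssp}
[O,\cD]=0,\quad \Theta O\Theta=0\qquad\Longrightarrow\qquad O=0 .
\ee
This is an analogue of the strong spectral property of Barrett \emph{et al.}
\cite{SSP}, and we use it as they do.

Associate with $O$ the linear functional
$f(z)\overline{f'}(z')\mapsto\bra{f'}O\ket{f}$ on polynomials in two sets of
variables, where the bar conjugates the coefficients. The operator
$e^{i\cD\zeta}$ replaces each $z_{\lambda E}$ by $e^{iE\zeta}z_{\lambda E}$. The
hypotheses in (\ref{ssp}) therefore imply that the functional vanishes on all
polynomials of the relevant degrees in the ideal $I$ generated by
\[
\big[g(e^{iE\zeta}z)\;\bar g(e^{-iE\zeta}z')\big]^\nu,\qquad\zeta\in\mathbb{R}.
\]
The generators are homogeneous in each group and do not depend on $q$.

Suppose that $(z,z')$ is a common zero in which no group of $z$ or of $z'$
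vanishes entirely. The two factors are entire functions of $\zeta$, so one of
them vanishes for all complex $\zeta$. Let $\zeta$ tend to infinity along the
imaginary axis, and rescale each group. The energies within a group are distinct,
so the argument of that factor tends to a coordinate point. This is impossible,
since neither $g$ nor $\bar g$ vanishes at such a point.

Consequently, every product of one variable from each group of $z$ and of $z'$
vanishes on the zero set of $I$. By Hilbert's Nullstellensatz, a power of each
such product lies in $I$. Any monomial of sufficiently high degree in every group
is divisible by one of these powers. For large $q$ the functional thus vanishes
identically, which proves (\ref{ssp}). We fix one $q$ that works for all
$\lambda$.

Consider the map $(\Delta,Z)\mapsto Z^\dag(\cD+\Delta)Z$, where
$\Delta=\Theta\Delta\Theta$ is Hermitian and $Z$ is unitary. A Hermitian operator
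orthogonal to the image of its differential at $(0,1)$ obeys the hypotheses in
(\ref{ssp}), so the differential is onto. By the implicit function theorem, every
Hermitian operator near $\cD$ is unitarily equivalent to $\cD+\Delta$, with
$\Delta$ tending to zero as that operator tends to $\cD$.

Given a phase $\theta$, move each eigenvalue of $\cD$ to the nearest point of
$(\theta+2\pi\mathbb{Z})/\tau$. This changes $\cD$ by at most $\pi/\tau$ in norm.
For large $\tau$ we obtain $\Delta_\theta=\Theta\Delta_\theta\Theta$, small
uniformly in $\theta$, such that
$e^{-i(\cD+\Delta_\theta)\tau}=e^{-i\theta}$ on all of $\cR_\lambda$. Write the
spectral decomposition of the target as
$\sP_\lambda=\sum_\theta e^{-i\theta}\sP_{\lambda\theta}$, and put
$\delta K_\lambda=\sum_\theta\sP_{\lambda\theta}\otimes\Delta_\theta$. Then
$e^{-iK'\tau}=\sP_\lambda\otimes1$ on $W_\lambda$. For $\tau$ beyond some
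$\tau_0$, which does not depend on the $\sP_\lambda$, subsection \ref{a:cor}
applies. Equation~(\ref{claim}) gives $e^{-iH'\tau}T'=T'e^{-iK'\tau}$, and
applying this to $\ket{\alpha}\otimes f_\lambda$ yields Eq.~(\ref{goal}). This
proves Theorem~\ref{thm:main}.

\subsection{Proof of the lemma}
\label{a:lem}

Let $D=\dim\cS$, and take enough sites of each basic type to accommodate the
trees used below. Put $h=\sum_c\eta_c\ket{c}\bra{c}+h_1$, with the $\eta_c$ more
than $2\max_t\|A_t\|$ apart. For $h_1=0$, each eigenspace of $H$ in sector
$\lambda$ has the form $\cE\otimes\ket{c}$, where $\cE$ is an eigenspace of
$A_{t(c)}$ on $\cS_\lambda$ and $t(c)$ is the type of $c$. For $h_1$ in a small
ball, it continues to a spectral subspace $Q(h_1)(\cE\otimes\ket{c})$, whose
projector $Q(h_1)$ is analytic in $h_1$. Every eigenspace of the perturbed
Hamiltonian in that sector lies in one of these subspaces.

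Choose a basic type $t$ and, for each $\lambda$, an unperturbed eigenspace
$\cE_\lambda\otimes\ket{c_\lambda}$, with energy $e_\lambda$ and continued
projector $Q_\lambda(h_1)$. We show that, for some $h_1$ in the ball, the map
\be
\label{inj}
\bigoplus_\lambda\cS_\lambda\otimes\cE_\lambda\to\cC_t,\qquad
\ket{s}\otimes\varphi\mapsto
(\bra{s}\otimes\Pi_t)\,Q_\lambda(h_1)\,(\varphi\otimes\ket{c_\lambda})
\ee
is injective. Let $h_1$ be $\epsilon$ times the adjacency matrix of a family of
disjoint trees, one rooted at each of the distinct sites among the $c_\lambda$.
Each tree has depth $j=D^2$, and each vertex other than a leaf has $D$ children
of every basic type. Expand the contour integral for $Q_\lambda$ in powers of
$\epsilon$. The component of $Q_\lambda(\varphi\otimes\ket{c_\lambda})$ on the
leaf reached from $c_\lambda$ through $d_1,\dots,d_j$ is
\[
\epsilon^jR_{d_j}\cdots R_{d_1}\varphi+O(\epsilon^{j+1}),\qquad
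R_d=(\hat e-A_{t(d)}-\eta_d)^{-1},
\]
where $\hat e$ acts as $e_\lambda$ on $\cS_\lambda$. The components on the other
trees vanish.

The resolvents at $D$ distinct values of $\eta$ span all polynomials in
$\hat e-A_{t(d)}$, including the identity. The products belonging to the leaves
of type $t$ in one tree therefore span all words of length less than $D^2$ in
$\hat e-A_0,\dots,\hat e-A_p$, and hence the whole unital algebra that these
operators generate. This algebra contains $V_1,\dots,V_p$. It is closed under
commutation with $A_0$, because $\hat e$ commutes with all its elements. By
Eq.~(\ref{control}) it contains every block-diagonal operator. Thus the
components of (\ref{inj}) on these leaves, divided by $\epsilon^j$, define an
injective map at $\epsilon=0$, and therefore also for small $\epsilon\neq0$.

The Gram determinant of (\ref{inj}) is thus a real-analytic function of $h_1$
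that is not identically zero. There are finitely many choices of $t$ and of the
eigenspaces, so some $h_1$ makes all these determinants nonzero. Fix it, choose
eigenvalues $E_\lambda$ of the resulting $H$, and let $\Phi_{\lambda a}$ be
orthonormal bases of the corresponding eigenspaces in $\cS_\lambda\otimes\cC$.
For each basic $t$, the vectors
$y^{(t)}_{\lambda as}=(\bra{s}\otimes\Pi_t)\Phi_{\lambda a}$ are then linearly
independent.

Finally, replace $\cC$ by $\cC\otimes\cC_0$, with $h$ and the $\Pi_t$ acting on
the first factor. Put $\omega\propto\sum_c\ket{c}\otimes\ket{c}$, where the sum
runs over the sites of type $0$. Then
\[
(\bra{s}\otimes\Pi_t)\,Q_{E_\lambda}(\ket{s'}\otimes\omega)\propto
\sum_a y^{(t)}_{\lambda as}\otimes\overline{y^{(0)}_{\lambda as'}} .
\]
Suppose that a linear combination of these vectors, with coefficients
$\rho_{\lambda ss'}$, vanishes. Independence of the $y^{(t)}$ gives
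$\sum_{s'}\rho_{\lambda ss'}\overline{y^{(0)}_{\lambda as'}}=0$ for all
$\lambda$, $a$ and $s$. Independence of the $y^{(0)}$ then gives $\rho=0$, which
proves the lemma.

\end{document}
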